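\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
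\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tp}{\mathsf{T}}

\title[Global fluctuations under minimal assumptions]{Global fluctuations of polynomials in Wigner and deterministic matrices under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a joint CLT for the traces $\Tr f(P)$, where $P$ is any self-adjoint polynomial in independent Wigner matrices and bounded deterministic matrices. The entries need four moments and no symmetry, and $f$ needs $s>1$ derivatives in $L^1$. Both conditions are sharp. The main tool is that the eigenvalue counting function of $P$ stays within $O(\log N)$ of its free counterpart in $L^2$, for every polynomial and at every energy.
\end{abstract}

\maketitle

\section{Introduction}

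By a Wigner matrix we mean an $N\times N$ Hermitian matrix $X=N^{-1/2}(x_{ij})$ such that:
\begin{itemize}
\item the variables $x_{ij}$, $i\le j$, are independent and centered,
\item those above the diagonal share one law on $\C$, those on the diagonal share one law on $\R$, and these two laws do not depend on $N$.
\end{itemize}

Let $\bX$ be a family of independent Wigner matrices and $\bA$ a family of deterministic matrices. At first order, a polynomial $p(\bX,\bA)$ behaves like $p(\bs,\bA)$, where $\bs$ is a semicircular system free from $\bA$ \cite{Voi91,Dyk93,MS17}. For Gaussian entries, the fluctuations of $\Tr p(\bX,\bA)$ are described by second order freeness \cite{MS06,Red14}. For general entries, Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} proved a central limit theorem (CLT) and computed the covariance, see also \cite{Mal21}. Their theorem has three restrictions:
\begin{itemize}
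\item $x_{12}$ and $\bar x_{12}$ have the same law, an assumption that they hoped could be removed,
\item the entries have moments of all orders,
\item the observables are polynomials.
\end{itemize}

Later work relaxed these restrictions for special models. Belinschi, Capitaine, Dallaporta and F\'evrier \cite{BCDF} treated the resolvent of a polynomial in one Wigner matrix and one diagonal matrix, with $6+\varepsilon$ moments and $\E x_{12}^2$ real. Cipolloni, Erd\H os and Schr\"oder \cite{CES} and Reker \cite{Rek} treated the products $f_1(X)A_1\cdots f_k(X)A_k$, down to mesoscopic scales, with all moments. Collins and Nagatsu \cite{CN} treated smooth functions of polynomials in Gaussian or Haar matrices. Bao and Mu\~noz George \cite{BM} obtained rates in the polynomial CLT for symmetric subexponential entries. For a single Wigner matrix, the CLT for $\Tr f(X)$ is known for $f\in H^{3/2+\varepsilon}$ under a fourth moment condition \cite{Shc}, for $f\in H^{1+\varepsilon}$ under stronger tail assumptions \cite{SW}, and for $f\in H^{1/2+\varepsilon}$ supported in the bulk when the entries have a smooth density \cite{LS}.

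In this article we remove the three restrictions together, for all polynomials and all bounded deterministic matrices. The moment condition is necessary. The test functions are those with $s>1$ derivatives in $L^1$, a class containing $H^{1+\varepsilon}$, and the CLT fails for $s=1$. It also fails in $H^{1/2+\varepsilon}$, in contrast with the case of a single matrix. The covariance formula of \cite{MMPS} remains valid when $\E x_{12}^2$ is real, and we give the formula that replaces it otherwise.

The main step is a logarithmic bound on the fluctuations of the eigenvalue counting function. Optimal local laws for polynomials in Wigner matrices were proved by Erd\H os, Kr\"uger and Nemish \cite{EKN} under a stability condition on a Dyson equation. Guionnet, Huang and Wang \cite{GHW} verified stability in the bulk outside finitely many energies. These works assume all moments and have no deterministic matrices. Our bound needs no stability condition, and it is uniform in the energy and in the deterministic matrices.

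Section \ref{Sec:results} states the results. Section \ref{Sec:bound} bounds the fluctuations, Section \ref{Sec:limit} identifies their limit, and Section \ref{Sec:sharp} shows that the assumptions are sharp.

\section{Presentation of the results}\label{Sec:results}

\subsection*{Assumptions on the matrices and on the test functions}

\begin{hypothesis}\label{hyp:X}
The family $\bX=(X_1,\dots,X_d)$ consists of independent Wigner matrices, each satisfying
\[
\E|x_{12}|^2=1,\qquad \E|x_{12}|^4<\infty,\qquad \E x_{11}^2<\infty .
\]
\end{hypothesis}

As in \cite{MMPS}, the \emph{parameters} of $X_r$ are its pseudo-variance $\theta_r=\E x_{12}^2$, its diagonal variance $\eta_r=\E x_{11}^2$, and $k_{4,r}=\E|x_{12}|^4-2-|\theta_r|^2$. Here $\theta_r$ may be any point of the closed unit disc.

\begin{hypothesis}\label{hyp:A}
The family $\bA$ consists of a fixed finite number of deterministic matrices, whose operator norms are bounded uniformly in $N$.
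\end{hypothesis}

We write $\tr=N^{-1}\Tr$, and $\|\cdot\|_p$ is the $L^p$ norm. For a self-adjoint $^*$-polynomial $P$ we put $P_N=P(\bX,\bA)$. For $1<s<2$ and an interval $I$, the space $W^{s,1}(I)$ has the norm
\[
\int_I(|f|+|f'|)+\iint_{I^2}\frac{|f'(t)-f'(t')|}{|t-t'|^s}\,dt\,dt'.
\]
A real function on $\R$ is \emph{admissible} if, for some $s>1$, it belongs to $W^{s,1}(I)$ for every bounded $I$. Functions that are locally $H^{1+\varepsilon}$ or $C^{1+\varepsilon}$ are admissible, and so is $|t-t_0|^\varepsilon$, for any $\varepsilon>0$.

\subsection*{Statements on convergence}

The covariance is given by an explicit bilinear form $\varphi_N^{(2)}$ on $^*$-polynomials, which depends only on $\bA$ and on the parameters (Definition \ref{def:cov}). It is bounded in $N$, so it always converges along a subsequence. It converges under the assumptions of \cite{MMPS}.

\begin{theorem}\label{Th:CLT}
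Assume Hypotheses \ref{hyp:X} and \ref{hyp:A}.
\begin{enumerate}
\item For every self-adjoint $P$ and $1<s<2$ there is a constant $C$ such that, for all $N$ and all $f\in W^{s,1}(\R)$,
\begin{equation}\label{eq:varf}
\Var\Tr f(P_N)\le C\|f\|^2_{W^{s,1}(\R)}.
\end{equation}
\item Suppose that $\varphi_N^{(2)}$ converges pointwise to $\varphi^{(2)}$. For $f$ admissible and $P$ self-adjoint, let $Z_N(f,P)$ be $\Tr f(P_N)$ minus a median of this variable. Then the finite-dimensional marginals of $(Z_N(f,P))_{f,P}$ converge to those of a centered Gaussian process $(Z(f,P))_{f,P}$. For polynomials $f,g$,
\[
\E[Z(f,P)Z(g,Q)]=\varphi^{(2)}(f(P),g(Q)).
\]
This determines the process: for each $P$ there is a compact interval $I$ such that $f\mapsto Z(f,P)$ is linear and continuous from $W^{s,1}(I)$ to $L^2$.
\end{enumerate}
\end{theorem}

We use medians because $\Tr P_N$ need not be integrable. One may center by the expectation if $f\in W^{s,1}(\R)$, or if $f$ is a polynomial and the entries have all moments. Taking $f(t)=t$ and using linearity gives the joint CLT for the traces of all $^*$-polynomials.

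The second result concerns indicator functions. Let $\bs=(s_1,\dots,s_d)$ be a standard semicircular system free from $M_N(\C)$, and let $\mu_N$ be the spectral distribution of $P(\bs,\bA)$.

\begin{theorem}\label{Th:count}
Assume Hypothesis \ref{hyp:X}. For every self-adjoint $P$ there is a constant $C$ such that, for all $N\ge2$, all deterministic matrices $\bA$ (with no bound on their norms) and all $t\in\R$,
\[
\E\Big|\#\{i:\lambda_i(P_N)\le t\}-N\mu_N\big((-\infty,t]\big)\Big|^2\le C\log^2N .
\]
\end{theorem}

The third result shows that the assumptions of Theorem \ref{Th:CLT} are sharp. We call a sequence $(Y_N)$ \emph{tight up to centering} if $(Y_N-b_N)$ is tight for some constants $b_N$.

\begin{theorem}\label{Th:sharp}
\begin{enumerate}
\item If $X$ is a Wigner matrix and $\Tr X$, $\Tr X^2$ are tight up to centering, then $\E x_{11}^2$ and $\E|x_{12}|^4$ are finite.
\item Let $\mathcal B$ be $W^{1,1}(\R)$, or $H^s(\R)$ with $\frac12<s<\frac56$, and let $X$ be a {\sc gue} matrix. There are $\bA$ satisfying Hypothesis \ref{hyp:A}, a self-adjoint $P$ and $f\in\mathcal B$ such that $\Tr f(P(X,\bA))$ is not tight up to centering.
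\end{enumerate}
\end{theorem}

Two questions are left open. The critical exponent on the scale $W^{s,1}$ is $1$, but on the scale $H^s$ we only locate it in $[\frac56,1]$. Also, the left-hand side in Theorem \ref{Th:count} is of order $\log N$ for the {\sc gue} \cite{Gus}, and we do not know whether the second logarithm can be removed.

\subsection*{Description of the covariance}

For a monomial $w$, let $\cE(w)$ be the conditional expectation of $w(\bs,\bA)$ onto $M_N(\C)$. It is the sum, over the non-crossing pairings of the Wigner letters of $w$, of the matrices obtained by repeated use of the rule $x_rBx_{r'}\mapsto\delta_{rr'}\tr B$.

Let $p$ be a monomial and $r_1,\dots,r_\ell\in[d]$. Consider all choices of $\ell$ occurrences of Wigner letters in $p$, one of them marked, such that $p$ reads $x_{r_1}w_1\cdots x_{r_\ell}w_\ell$ cyclically from the marked letter. We denote by $\cC_{r_1\cdots r_\ell}(p)$ the list, with multiplicities, of the resulting tuples $B=(\cE(w_1),\dots,\cE(w_\ell))$. Let $\circ$ be the entry-wise product, and let $\Theta_r$ be the $N\times N$ matrix with entries $\theta_r$ above the diagonal, $\bar\theta_r$ below it, and $\eta_r-1$ on it.

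\begin{definition}\label{def:cov}
The bilinear form $\varphi^{(2)}_N$ is given on monomials by
\begin{align}
\varphi_N^{(2)}(p,q)={}&\sum_{\ell\ge1}\frac1\ell\sum_{r_1,\dots,r_\ell}\ \sum_{\substack{B\in\cC_{r_1r_2\cdots r_\ell}(p)\\ C\in\cC_{r_1r_\ell\cdots r_2}(q)}}\ \prod_{k=1}^\ell\tr(B_kC_{\ell+1-k})\label{eq:opp}\\
&+\sum_{\ell\ge1}\frac1\ell\sum_{r_1,\dots,r_\ell}\ \sum_{\substack{B\in\cC_{r_1\cdots r_\ell}(p)\\ C\in\cC_{r_1\cdots r_\ell}(q)}}\frac1{N^\ell}\Tr\big[\Theta_{r_1}(B_1\circ C_1)\cdots\Theta_{r_\ell}(B_\ell\circ C_\ell)\big]\label{eq:par}\\
&+\frac12\sum_rk_{4,r}\sum_{\substack{B\in\cC_{rr}(p)\\ C\in\cC_{rr}(q)}}\tr(B_1\circ C_1)\tr(B_2\circ C_2).\label{eq:k4}
\end{align}
\end{definition}

The sums are finite, and they are bounded in $N$ because $\sum_{i,j}|B_{ij}C_{ij}|\le N\|B\|\|C\|$.

\begin{example}
\begin{enumerate}
\item Suppose that all $\theta_r$ are real. Then $\Theta_r=\theta_r\mathbf 1\mathbf 1^\tp+(\eta_r-1-\theta_r)I$, where $\mathbf 1$ is the vector of ones. Since $\mathbf 1^\tp(B\circ C)\mathbf 1=\Tr BC^\tp$ and $\|B\circ C\|\le\|B\|\|C\|$, the summand in \eqref{eq:par} equals
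\[
\prod_{k=1}^\ell\theta_{r_k}\tr(B_kC_k^\tp)+\delta_{\ell,1}(\eta_{r_1}-1-\theta_{r_1})\tr(B_1\circ C_1)+O(N^{-1}).
\]
Hence $\varphi_N^{(2)}$ converges as soon as all $\tr[p(\bA)\circ q(\bA)]$ and $\tr[p(\bA)q(\bA)^\tp]$ do, and the latter are not needed if all $\theta_r$ vanish. The limit is the formula of \cite{MMPS}, with the annular pairings grouped according to their $\ell$ through strings.
\item Suppose that $\theta=\E x_{12}^2$ is not real, and let $A$ be the shift, $A_{ij}=\delta_{i,j+1}$. Then $\E(\Tr XA)^2\to\theta$ and $\E(\Tr XA^\tp)^2\to\bar\theta$. But $A$ and $A^\tp$ are conjugate by a permutation matrix. So no permutation invariant data on $\bA$, in particular not those of \cite{MMPS}, determine the covariance.
\end{enumerate}
\end{example}

\section{Boundedness of the fluctuations}\label{Sec:bound}

\subsection{General scheme}

Fix Hermitian matrices $c_1,\dots,c_d\in M_m(\C)$ and put
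\[
W=\sum_rc_r\otimes X_r,\qquad S=\sum_rc_r\otimes s_r,\qquad \cS(b)=\frac1N\sum_rc_rbc_r .
\]
The map $\cS$ is positive and $\Tr b'\cS(b)=\Tr b\,\cS(b')$. We view a matrix of size $mN$ as an $N\times N$ array of $m\times m$ blocks. For a matrix with entries in a tracial $W^*$-probability space $(\mathcal A,\tau)$, $\Tr$ stands for $\Tr\otimes\tau$. Logarithms are principal. Up to the end of Section \ref{Sec:sum}, constants depend only on $m$, $d$ and the moments in Hypothesis \ref{hyp:X}.

\begin{proposition}\label{Prop:pencil}
Assume $\|c_r\|\le1$ for all $r$. Let $K$ be any Hermitian matrix of size $mN$, and let $z\in M_m(\C)$ with $\im z\ge y>0$. With $\cL=\log(2+\min(N,1/y))$,
\[
\big\|\im\Tr\log(z\otimes I+K-W)-\im\Tr\log(z\otimes I+K-S)\big\|_2\le C\cL .
\]
\end{proposition}

The proof has three steps.
\begin{enumerate}
\item[i)] We reveal the rows of $W$ one at a time, and keep free variables in place of the entries not yet revealed. Row $n$ changes the imaginary part of the log-determinant by an amount whose conditional mean and variance are $O(\gamma_n)$, for a certain $\gamma_n$.
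\item[ii)] The same $\gamma_n$ is, up to a constant, at most the expected decrease of a nonnegative potential of size $O(\cL)$.
\item[iii)] Both facts require a parameter $\beta$ to be small. We enforce this by increasing $\im z$ in a direction adapted to the model, at a cost $O(\cL)$.
\end{enumerate}

Several ingredients have precedents. Row martingales are classical \cite{BY,Shc}, and interpolation with a free model appears in \cite{CGP,BBvH}. The process $u_n$ below is a discrete, matrix-valued analogue of the characteristics of \cite{HL,vSW}. Holomorphic contraction is applied to Dyson equations in \cite{HRS,BCDF}. The minimization used for step iii) is modelled on the capacity of Gurvits \cite{Gur}.

\subsection{Holomorphic functions on the matrix half-plane}

We write $\widehat G=-\im G$. If $\im T>0$ and $G=T^{-1}$, then
\begin{equation}\label{eq:ward}
\widehat G=G(\im T)G^*=G^*(\im T)G\le(\im T)^{-1}.
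\end{equation}
If $T'$ is a principal submatrix of $T$, the Schur complement $T/T'$ has positive imaginary part, and
\begin{equation}\label{eq:schur}
\Tr\log T=\Tr\log T'+\Tr\log(T/T').
\end{equation}
Indeed both sides have the same differential and agree at $T=\ii I$. This also holds for entries in $\mathcal A$. In particular, changing one block row and the corresponding column changes $\im\Tr\log T$ by at most $\pi m$.

Let $\HH=\{z\in M_m(\C):\im z>0\}$ and $|b|_z=\|(\im z)^{-1/2}b(\im z)^{-1/2}\|$. On $\HH^2$ we use the maximum of the two norms. Derivatives at a point $\omega$ are measured with $|\cdot|_\omega$, and gradients are defined by $d\phi=\Tr(\nabla\phi\,dz)$. Let $\dist$ be the Carath\'eodory distance and $B(\omega,\rho)$ its closed balls, which are compact. The maps $z\mapsto b^*zb+h$, with $b$ invertible and $h$ Hermitian, act transitively on $\HH$ and preserve the norms and the distance. So the constants in the following standard facts do not depend on the base point.
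\begin{itemize}
\item[(F1)] Holomorphic maps do not increase $\dist$. The quantities $\dist(\omega,\omega')$ and $|\omega'-\omega|_\omega$ are comparable when one of them is at most $1/2$.
\item[(F2)] (Harnack.) If $\Gamma$ is holomorphic and matrix-valued with $\im\Gamma\ge0$, then $C_\rho^{-1}\im\Gamma(\omega)\le\im\Gamma\le C_\rho\im\Gamma(\omega)$ on $B(\omega,\rho)$.
\item[(F3)] (Interior estimates.) If $\phi$ is holomorphic and scalar, then $\im\phi$, $d\phi$ and $d^2\phi$ are bounded on $B(\omega,\rho)$ by $C_\rho$ times the average of $|\im\phi|$ over $B(\omega,\rho+1)$.
\item[(F4)] Let $\Gamma:\HH^k\to M_m(\C)^k$ be holomorphic and bounded on each set $\{\im\omega\ge\varepsilon\}$, with $\im\Gamma\ge0$. For $\zeta\in\HH^k$, the equation $\omega=\zeta+\Gamma(\omega)$ has a unique solution in $\HH^k$. There $d\Gamma$ has spectral radius less than $1$, so the implicit function theorem applies.
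\end{itemize}
Fact (F4) is the Earle--Hamilton theorem \cite{EH}: for $\varepsilon$ small and $M$ large, the domain $\{\im\omega>\varepsilon,\ \|\omega\|<M\}$ is mapped into a compact subset of itself.

For $z,v\in\HH$ put
\[
\beta(z,v)=\Tr\big[(\im v)^{-1}\cS\big((\im z)^{-1}\big)\big]=\beta(v,z).
\]
We shall use, with $z$ and $v$ in both orders, that
\begin{equation}\label{eq:dual}
|\Tr Bb|\le|b|_z\ \text{ for all }b\quad\Longrightarrow\quad|\cS(B)|_v\le\beta(z,v).
\end{equation}
Indeed, $B=(\im z)^{-1/2}B'(\im z)^{-1/2}$ with $\|B'\|\le1$, and the norm of a positive map is attained at the identity.

\subsection{Replacing entries by free variables}

We realize $s_r$ as an $N\times N$ self-adjoint matrix with free entries of variance $1/N$, circular above the diagonal and semicircular on it. For a symmetric set $E\subset[N]^2$, let $S_E$ be obtained from $S$ by keeping only the blocks indexed by $E$. This is an operator-valued semicircular element. Its covariance $\cS_E(G)$ is block diagonal, with $i$-th block $\sum_{j:(i,j)\in E}\cS(G_{jj})$.

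For $T\in M_{mN}(\C)$ with $\im T>0$, the matrix $G=G_E(T)=(\mathrm{id}\otimes\tau)(T-S_E)^{-1}$ is the unique solution of
\begin{equation}\label{eq:dyson}
G^{-1}=T-\cS_E(G),\qquad\widehat G>0,
\end{equation}
see \cite[Chapter 9]{MS17} and \cite{HRS}. Moreover
\begin{equation}\label{eq:action}
\Phi_E(T):=\Tr\log(T-S_E)=\Tr\log G^{-1}+\tfrac12\Tr G\,\cS_E(G),
\end{equation}
because both expressions have gradient $G$, and their difference tends to $0$ at $T=\ii tI$ as $t\to\infty$.

\subsection{Contribution from one row}\label{Sec:row}

Fix $n\in[N]$ and a deterministic Hermitian $K'$. Let $R_n=\{(i,j):\max(i,j)=n\}$ and let $W_n$ be the part of $W$ indexed by $R_n$. For $\omega=(u,v)\in\HH^2$ put
\[
T=K'+u\otimes I_{\le n}+v\otimes I_{>n},
\]
where $I_{\le n}$ and $I_{>n}$ are coordinate projections. Define
\[
\Phi^0(\omega)=\Phi_{R_n}(T),\qquad\Phi^1(\omega)=\Tr\log(T-W_n),\qquad\delta=\Phi^1-\Phi^0 .
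\]
Let $G=G_{R_n}(T)$ and $e=I_m\otimes e_n$. Equation \eqref{eq:dyson} reads
\[
G^{-1}=T-\sigma\otimes I_{\le n}-e\Sigma e^*,\qquad\sigma=\cS(G_{nn}),\qquad\Sigma=\sum_{i<n}\cS(G_{ii}).
\]
Finally, put $\gamma=\gamma(\omega)=\Tr[(\im u)^{-1}\widehat\sigma]$.

\begin{lemma}\label{Lem:row}
We have $|\im\delta|\le\pi m$ on $\HH^2$. At a point where $\beta(u,u-\sigma-\Sigma)\le1/3$, we have $\gamma\le1/3$ and
\[
|\E\im\delta|+\E|\im\delta|^2\le C\gamma .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:schur}. We may assume that some $c_r$ is nonzero, so that $\gamma>0$.

\emph{Normalization.} Replacing $T$ and $c_r$ by $b^*Tb$ and $b^*c_rb$, with $b\in GL_m(\C)$, changes none of $\delta,\beta,\gamma$. With $Y=\im u$, we may therefore assume that $Y+\widehat\sigma+\widehat\Sigma=I_m$ and that $\widehat G_{nn}$ is diagonal. By \eqref{eq:ward}, $G_{nn}G_{nn}^*\le\widehat G_{nn}\le I_m$. Hence
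\[
\gamma=\Tr\cS(Y^{-1})\widehat G_{nn}\le\Tr\cS(Y^{-1})\le\tfrac13,\qquad|\sigma|_u\le\Tr Y^{-1}\cS(I_m)\le\tfrac13 .
\]
For $k,l\in[m]$ put
\[
\rho_k=\max\big(\gamma,(\widehat G_{nn})_{kk}\big)^{1/2}\in[\sqrt\gamma,1],\qquad\rho_{kl}=\max(\rho_k,\rho_l),\qquad\rho=\diag(\rho_k).
\]
Then $\cS(Y^{-1})_{ll}\le\gamma/\rho_l^2$. By the Cauchy--Schwarz inequality, for every $B\in M_m(\C)$,
\begin{equation}\label{eq:CS}
\frac1N\sum_r|(Bc_r)_{kl}|^2\le(BYB^*)_{kk}\,\frac\gamma{\rho_l^2}.
\end{equation}

Let $G_t=(G^{-1}+t\sigma\otimes I_{\le n})^{-1}$. We have $\widehat G_t>0$ for complex $|t|<3$, so Harnack's inequality gives $\widehat G_t\le2\widehat G$ for $t\in[0,1]$. For such $t$, the matrix $\im G_t^{-1}$ is block diagonal, its first $n$ blocks are at least $Y$, and its $n$-th block is at least $\frac23I_m$. Thus, for $H=G_t$, \eqref{eq:ward} gives
\[
H_{nn}H_{nn}^*\le3\widehat G_{nn},\qquad\sum_{j\le n}H_{ij}YH_{ij}^*\le2\widehat G_{ii},
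\]
and the same holds with $H^*$ in place of $H$. Apply \eqref{eq:CS} with $B=H_{ni}$, $I_m$, $c_{r'}H_{ij}$, do the same for $H^*$, and use $\sum_{i\le n}\cS(\widehat G_{ii})\le I_m$. We obtain
\begin{gather}
|(H_{nn})_{kl}|\le C\min(\rho_k,\rho_l),\label{eq:a}\\
\frac1N\sum_r\sum_{i\le n}\Big(|(H_{ni}c_r)_{kl}|^2+|(c_rH_{in})_{lk}|^2\Big)\le C\gamma\frac{\rho_k^2}{\rho_l^2},\label{eq:b}\\
\frac1N\sum_r|(c_r)_{kl}|^2+\frac1{N^2}\sum_{r,r'}\sum_{i,j\le n}|(c_rH_{ij}c_{r'})_{kl}|^2\le\frac{C\gamma}{\rho_{kl}^2}.\label{eq:c}
\end{gather}

\emph{Removing $\sigma$.} Consider
\[
\Gamma_t=\sum_{i,j\le n}\cS(H_{ij}\sigma H_{ji})=\frac1{N^2}\sum_{r,r'}\sum_{i,j\le n}(c_rH_{ij}c_{r'})G_{nn}(c_{r'}H_{ji}c_r).
\]
By \eqref{eq:a} and \eqref{eq:c}, $|(\Gamma_t)_{kl}|\le C\gamma/\rho_{kl}$, and this remains true if the sum is restricted to $i<n$. Integrating in $t$,
\begin{equation}\label{eq:mean}
\Big|\Big(\sum_{i<n}\cS\big((G_1)_{ii}\big)-\Sigma\Big)_{kl}\Big|\le\frac{C\gamma}{\rho_{kl}}.
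\end{equation}
By \eqref{eq:action},
\[
\Phi^0=\Tr\log G^{-1}+\Tr G(\sigma\otimes I_{\le n})-\tfrac12\Tr G_{nn}\sigma .
\]
The last term is $O(\gamma)$ by \eqref{eq:a} and \eqref{eq:c}. The second derivative of $t\mapsto\Tr\log G_t^{-1}$ is $-\Tr G_{nn}\Gamma_t=O(\gamma)$. Taylor's formula therefore gives
\begin{equation}\label{eq:Phi0}
\Phi^0=\Tr\log G_1^{-1}+O(\gamma).
\end{equation}

\emph{Inserting the random row.} Write $W_n=we^*+ew^*+ehe^*$, with
\[
w=\sum_r\sum_{i<n}(X_r)_{in}\,c_r\otimes e_i,\qquad h=\sum_r(X_r)_{nn}\,c_r .
\]
The matrices $T_t=G_1^{-1}+t^2e(\Sigma-h)e^*-t(we^*+ew^*)$, $t\in[0,1]$, have positive imaginary part, and $T_1=T-W_n$. The identity $\det(1+AB)=\det(1+BA)$ and one block column operation give
\[
\frac{\det T_t}{\det T_0}=\det\begin{pmatrix}1-tp&-D\\-t^2\Delta&1-tq\end{pmatrix}=\det(1-t\Xi),\qquad\Xi=\begin{pmatrix}p&D\\\Delta&q\end{pmatrix},
\]
where $D=(G_1)_{nn}$, $p=e^*G_1w$, $q=w^*G_1e$ and $\Delta=w^*G_1w-\Sigma+h$.

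The matrix $D$ is deterministic, and $p,q$ are centered. For independent centered variables with bounded fourth moments, the $L^4$ norm of a linear form and the standard deviation of a sesquilinear form are at most $C$ times the $\ell^2$ norm of the coefficients. So \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:mean} yield
\begin{equation}\label{eq:pqD}
\|p_{kl}\|_4+\|q_{lk}\|_4\le C\sqrt\gamma\,\frac{\rho_k}{\rho_l},\qquad\|\Delta_{kl}\|_2\le\frac{C\sqrt\gamma}{\rho_{kl}},\qquad|\E\Delta_{kl}|\le\frac{C\gamma}{\rho_{kl}}.
\end{equation}
Only two moments of the diagonal entries are used here. Put
\begin{align*}
\xi_0&=\Tr(p+q+D\Delta),\\
\xi_1&=\|\rho^{-1}p\rho\|+\|\rho q\rho^{-1}\|+\|\Delta\rho\|+\|\rho\Delta\|,\\
\xi_2&=\gamma^{1/4}+\|\rho^{-1/2}p\rho^{1/2}\|+\|\rho^{1/2}q\rho^{-1/2}\|+\|\rho^{1/2}\Delta\rho^{1/2}\|^{1/2}.
\end{align*}
By \eqref{eq:a}, the matrices $\rho^{-1}D$, $D\rho^{-1}$ and $\rho^{-1/2}D\rho^{-1/2}$ are bounded. Since $\rho_k/\rho_l\le\gamma^{-1/2}$, \eqref{eq:pqD} gives
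\[
|\xi_0|\le C\xi_1,\qquad|\E\xi_0|+\E\xi_1^2+\E\xi_2^4\le C\gamma .
\]
Conjugating by $\diag(\rho^{1/2},\xi_2\rho^{-1/2})$ shows that $\Xi$ has spectral radius at most $C_0\xi_2$. On the event $C_0\xi_2\le1/2$, continuity in $t$ gives
\[
\Tr\log T_1-\Tr\log T_0=-\sum_{k\ge1}\frac{\Tr\Xi^k}k=-\xi_0+O(\xi_1^2+\xi_2^4).
\]
Indeed, the terms with $k\ge4$ sum to $O(\xi_2^4)$. Apart from $\xi_0$, the terms with $k\le3$ are multiples of the traces of $p^2$, $q^2$, $p^3$, $q^3$, $pD\Delta$ and $q\Delta D$. These are $O(\xi_1^2)$, since $p$ and $q$ have spectral radius at most $\min(\xi_1,\xi_2)$.

On the complementary event, $|\im\delta+\im\xi_0|\le\pi m+C\xi_1\le C(\xi_1^2+\xi_2^4)$. With \eqref{eq:Phi0}, we have in all cases
\[
\im\delta=-\im\xi_0+O(\gamma+\xi_1^2+\xi_2^4).
\]
This bounds the mean. Since $|\im\delta|\le\pi m$, it also gives $|\im\delta|^2\le C(\gamma+\xi_1^2+\xi_2^4)$.
\end{proof}

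\subsection{One step of the interpolation}

For $0\le n\le N$, let $\cF_n$ be generated by the upper left $n\times n$ corners of the $X_r$, and write $\E_n=\E[\,\cdot\,|\cF_n]$. Let $W_{\le n}=W_1+\dots+W_n$ and $E_n=\{(i,j):\max(i,j)>n\}$. For $z\in\HH$ put
\[
\Psi_n(z)=\Phi_{E_n}(z\otimes I+K-W_{\le n}),\qquad G^{(n)}=G_{E_n}(z\otimes I+K-W_{\le n}).
\]
Proposition \ref{Prop:pencil} is a bound on $\im(\Psi_N-\Psi_0)$. We also define
\[
u_n=z-\sum_{i>n}\cS(G^{(n)}_{ii}),\qquad v_n=z-\sum_{i=1}^N\cS(G_{ii}^{(n)}),\qquad\beta_n=\beta(z,v_n).
\]

\begin{lemma}\label{Lem:step}
There is a constant $\varepsilon_0\in(0,1)$ with the following property. For each $z$ and $n\ge1$ there is an $\cF_{n-1}$-measurable $\gamma_n\ge0$ such that, whenever $\beta_{n-1}\le\varepsilon_0$,
\begin{gather}
|\E_{n-1}\im(\Psi_n-\Psi_{n-1})|+\E_{n-1}|\im(\Psi_n-\Psi_{n-1})|^2\le C\gamma_n,\label{eq:s1}\\
|\E_{n-1}(v_n-v_{n-1})|_{v_{n-1}}\le C\beta_{n-1}\gamma_n,\qquad\E_{n-1}|v_n-v_{n-1}|^2_{v_{n-1}}\le C\beta_{n-1}^2\gamma_n,\label{eq:s2}\\
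\E_{n-1}\log\det\im u_n\le\log\det\im u_{n-1}-\gamma_n/4.\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
We condition on $\cF_{n-1}$, write $\beta=\beta_{n-1}(z)$, and use Section \ref{Sec:row} with $K'=K-W_{\le n-1}$.

\emph{Exact identities.} For $t\in[0,1]$ let $\Phi^t=\Phi^0+t\delta$, $U^t=\nabla_u\Phi^t$ and $V^t=\nabla_v\Phi^t$. These gradients are convex combinations of sums of diagonal blocks of resolvents. So by (F4) the system
\[
u=z-\cS\big(V^t(u,v)\big),\qquad v=z-\cS\big(U^t(u,v)+V^t(u,v)\big)
\]
has a unique solution $\omega^t(z)=(u^t,v^t)$, holomorphic in $z$ and smooth in $t$. Let $\Psi^t(z)$ be the value at $\omega^t(z)$ of
\[
\Phi^t+\Tr U^t\cS(V^t)+\tfrac12\Tr V^t\cS(V^t).
\]
Since $E_{n-1}=E_n\sqcup R_n$, uniqueness in \eqref{eq:dyson} and formula \eqref{eq:action} give
\[
\Psi^0=\Psi_{n-1},\quad\Psi^1=\Psi_n,\quad\omega^0=(u_{n-1}+\sigma,v_{n-1}),\quad\omega^1=(u_n,v_n),\quad u^0-\sigma-\Sigma=v^0,
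\]
where $\sigma,\Sigma$ are evaluated at $\omega^0$. When $\Psi^t$ is differentiated, the terms containing $dU^t$ and $dV^t$ cancel. This leaves $\partial_t\Psi^t=\delta(\omega^t)$ and $\nabla\Psi^t=(U^t+V^t)(\omega^t)$. Therefore
\begin{equation}\label{eq:id1}
\Psi^t-\Psi^0=\int_0^t\delta(\omega^{t'})\,dt',\qquad v^t-v^0=-\cS\big(\nabla(\Psi^t-\Psi^0)\big).
\end{equation}
Let $\mathbf u(z,v)$ be the solution of $u=z-\cS(V^0(u,v))$. By (F4) it is a holomorphic map $\HH^2\to\HH$, and it does not depend on row $n$. By uniqueness,
\begin{equation}\label{eq:id2}
u^t=\mathbf u\big(z-t\,\cS(\nabla_v\delta(\omega^t)),\,v^t\big)
\end{equation}
whenever the first argument belongs to $\HH$.

\emph{The displacement of $\omega^t$.} Put $\gamma_n=\gamma(\omega^0(z))$. Apply (F2) to $u$, $u-\sigma-\Sigma$ and $-\sigma$. If $\varepsilon_0$ is small, it shows that Lemma \ref{Lem:row} applies throughout $B(\omega^0(z),7)$, with $\gamma\le C\gamma_n$. Let $\epsilon\le\pi m$ be the supremum of $|\im\delta|$ on $B(\omega^0(z),6)$. By (F3),
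\begin{equation}\label{eq:eps}
\E\epsilon^2\le C\gamma_n,
\end{equation}
and on $B(\omega^0(z),5)$ we have $d\delta,\,d^2\delta=O(\epsilon)$ and $\E\,d\delta=O(\gamma_n)$.

Let $z'\in B(z,3)$, so that $\beta(z',v^0(z'))\le C\beta$ by (F2). Suppose that $d(\Psi^t-\Psi^0)$ at $z'$ and $d\delta$ at $\omega^t(z')$ have norm at most $\kappa$, where $\kappa\le C$. Then \eqref{eq:id1} and \eqref{eq:dual} give $|v^t-v^0|_{v^0}\le C\beta\kappa$ at $z'$. In particular $\beta(v^t,z')\le C\beta$. A second use of \eqref{eq:dual} gives $|\cS(\nabla_v\delta(\omega^t))|_{z'}\le C\beta\kappa$. By \eqref{eq:id2} and (F1),
\begin{equation}\label{eq:move}
\dist\big(\omega^t(z'),\omega^0(z')\big)\le C\beta\kappa .
\end{equation}

We use this twice. First, $\im\delta$ and $\im(\Psi^t-\Psi^0)$ are bounded by $\pi m$ everywhere, so by (F3) we may take $\kappa=C$. For $\varepsilon_0$ small, it follows that $\omega^t(z')\in B(\omega^0(z),4)$. Hence $|\im(\Psi^t-\Psi^0)|\le\epsilon$ on $B(z,3)$. Second, this allows $\kappa=C\epsilon$ for $z'\in B(z,2)$. Inserting \eqref{eq:move} in \eqref{eq:id1}, we get
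\[
\im(\Psi^1-\Psi^0)(z')=\im\delta(\omega^0(z'))+O(\epsilon^2),\qquad z'\in B(z,2).
\]
With Lemma \ref{Lem:row} and \eqref{eq:eps}, this proves \eqref{eq:s1} on all of $B(z,2)$. Then \eqref{eq:s2} follows from (F3), \eqref{eq:id1} and \eqref{eq:dual}.

\emph{The drift of $u_n$.} Let $\zeta^t=\cS(\nabla_v\delta(\omega^t(z)))$. By \eqref{eq:dual} and the bounds on the derivatives of $\delta$,
\[
|\zeta^0|_z\le C\beta\epsilon,\qquad|\zeta^1-\zeta^0|_z\le C\beta\epsilon^2,\qquad|\E\zeta^0|_z\le C\beta\gamma_n .
\]
By (F1) and Cauchy's estimates, the first two derivatives of $\mathbf u$ are bounded near $(z,v^0)$. So \eqref{eq:id2} gives, in the norm $|\cdot|_{u^0}$,
\[
u^1-u^0=d\mathbf u_{(z,v^0)}(-\zeta^0,v^1-v^0)+O(\beta\epsilon^2).
\]
Hence $|\E(u^1-u^0)|_{u^0}\le C\beta\gamma_n$. By concavity of $\log\det$,
\[
\E\log\det\im u^1\le\log\det\im u^0+C\beta\gamma_n .
\]
On the other hand $\im u_{n-1}=\im u^0+\widehat\sigma$, so
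\[
\log\det\im u_{n-1}-\log\det\im u^0\ge\log(1+\gamma_n)\ge\gamma_n/2 .
\]
This gives \eqref{eq:s3} for $\varepsilon_0$ small.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:pencil}}\label{Sec:sum}

Let $\Omega$ be the supremum of
\[
\big(\E_n|\im(\Psi_N-\Psi_n)(z)|^2\big)^{1/2}
\]
over all $n$, all values of $W_{\le n}$, and all $z$ with $\im z\ge y$. Clearly $\Omega\le\pi mN$, and we must show that $\Omega\le C\cL$. We fix $n$, $W_{\le n}$ and $z$. All expectations below are conditional on $\cF_n$.

\subsubsection{The case $\beta_n\le\varepsilon_0/2$}

Let $n_*$ be the first $k\ge n$ with $|v_k-v_n|_{v_n}>1/2$, or $N$ if there is none. For $n\le k<n_*$ we have $\frac12\im v_n\le\im v_k\le\frac32\im v_n$. So $\beta_k\le2\beta_n$, and Lemma \ref{Lem:step} applies to every step up to $n_*$.

The potential $\log\det\im u_k-\log\det\im z$ is always nonnegative. It is at most $C\cL$ for $n\le k<n_*$. Indeed, \eqref{eq:ward} gives $\widehat G^{(k)}_{ii}\le(\im v_k)^{-1}$ for $i>k$, so that
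\[
\Tr\big[(\im z)^{-1}\im u_k\big]\le m+N\beta_k\le m+\min(N,md/y^2).
\]
Thus \eqref{eq:s3} gives $\E_k\sum_{k<j\le n_*}\gamma_j\le C\cL$ for all $k\ge n$. As $\gamma_j\mathbf 1_{j\le n_*}$ is predictable,
\[
\E\Big(\sum_{n<j\le n_*}\gamma_j\Big)^2\le2\,\E\sum_{n<j\le n_*}\gamma_j\,\E_{j-1}\sum_{j\le j'\le n_*}\gamma_{j'}\le C\cL^2 .
\]
Split the increments in \eqref{eq:s1} and \eqref{eq:s2} into their conditional means and martingale differences. We obtain
\[
\|\im(\Psi_{n_*}-\Psi_n)\|_2\le C\cL,\qquad\big\||v_{n_*}-v_n|_{v_n}\big\|_2\le C\beta_n\cL .
\]
By the second bound, the event $\{n_*<N\}$ has probability at most $(C\beta_n\cL)^2$. On this event we use the definition of $\Omega$ at time $n_*$. This gives
\begin{equation}\label{eq:regular}
\|\im(\Psi_N-\Psi_n)(z)\|_2\le C\cL\big(1+\beta_n(z)\,\Omega\big).
\end{equation}

\subsubsection{The general case}

Let $R=C_1\cL$, where $C_1$ is a large constant on which the other constants will not depend. If $R\ge N$ then $\Omega\le\pi mR$, so assume $R<N$. We have $\re\Psi_n(z')\ge N\log\det\im z'$ on $\HH$, because $|H+\ii|\ge1$ for $H$ self-adjoint. Hence the function
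\[
\Lambda\mapsto\re\Psi_n(z+\ii\Lambda)-R\log\det\Lambda
\]
tends to $+\infty$ as $\Lambda$ leaves the compact subsets of the positive definite cone. Let $\Lambda$ be a minimizer. The critical point equation says that $\sum_i\widehat G^{(n)}_{ii}=R\Lambda^{-1}$ at $z+\ii\Lambda$. There $\im v_n\ge R\,\cS(\Lambda^{-1})$, and so $\beta_n(z+\ii\Lambda)\le m/R$.

By Harnack's inequality, $\beta_n(z+\zeta\Lambda)\le C/R$ for $|\zeta-\ii|\le1/2$ and for $\zeta=2\ii$. For $C_1$ large, \eqref{eq:regular} shows that at these points the harmonic function $\phi(\zeta)=\im(\Psi_N-\Psi_n)(z+\zeta\Lambda)$ satisfies
\begin{equation}\label{eq:phi}
\|\phi(\zeta)\|_2\le C\cL(1+\Omega/R).
\end{equation}

It remains to return to $\zeta=0$. For $k\in\{n,N\}$, the function $g_k(\zeta)=\partial_\zeta\Psi_k(z+\zeta\Lambda)$ maps the upper half-plane to the lower one, and $|g_k(\zeta)|\le mN/\im\zeta$. So $g_k(\zeta)=\int(\zeta-x)^{-1}d\nu_k(x)$ for a finite positive measure $\nu_k$. We have
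\[
\big|\tfrac\pi2\operatorname{sgn}x-2\arctan x+\arctan\tfrac x2\big|\le\frac C{1+x^2}.
\]
Integrating against $\nu_k$ gives
\[
\big|\im\big[\Psi_k(z)-2\Psi_k(z+\ii\Lambda)+\Psi_k(z+2\ii\Lambda)\big]\big|\le C|\im g_k(\ii)| .
\]
Now $|\im g_n(\ii)|=mR$, and $|g_N(\ii)-g_n(\ii)|$ is at most $C$ times the average of $|\phi|$ over the disc $|\zeta-\ii|\le1/2$. Together with \eqref{eq:phi}, this bounds $\|\phi(0)\|_2$. Taking the supremum,
\[
\Omega\le CR+C\cL(1+\Omega/R).
\]
For $C_1\ge2C$ the term in $\Omega$ on the right is absorbed, and the proposition follows. \qed

\subsection{From pencils to polynomials}

We use a standard self-adjoint linearization, as in \cite{And}. Write $P/2=\alpha(1-M)^{-1}\alpha'$, where $\alpha,\alpha'$ are a constant row and column. Here $M$ is a direct sum, over the monomials of $P$, of matrices carrying the letters of the monomial on the superdiagonal and zeros elsewhere. Evaluated at $(\bX,\bA)$, the matrix
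\[
\begin{pmatrix}0&\alpha&\alpha'^*\\\alpha^*&0&1-M^*\\\alpha'&1-M&0\end{pmatrix}
\]
has the form $K-W$, with $\|c_r\|\le1$. Its lower right $2\times2$ corner has a polynomial inverse and a symmetric spectral distribution. The corresponding Schur complement is $-P_N$.

Let $J\in M_m(\C)$ be the projection on the first coordinate. For $\im\zeta>0$ and $\kappa>0$, put
\[
F_\kappa(\zeta)=\im\Tr\log\big((\zeta J+\ii\kappa)\otimes I+K-W\big),\qquad\cN(\zeta)=\frac1\pi\im\Tr\log(\zeta-P_N).
\]
By \eqref{eq:schur},
\begin{equation}\label{eq:lin}
F_0(\zeta):=\lim_{\kappa\downarrow0}F_\kappa(\zeta)=\pi\cN(\zeta)+\tfrac\pi2(m-1)N,
\end{equation}
and the same holds with $\bs$ in place of $\bX$. Note that $\cN$ is the bounded harmonic extension of $\cN(t)=\#\{i:\lambda_i(P_N)>t\}$.

\begin{proof}[Proof of Theorem \ref{Th:count}]
Apply Proposition \ref{Prop:pencil} with $z=\zeta J+\ii\kappa$ and use $\cL\le\log(2+N)$. Let $\kappa\downarrow0$. Then take $\zeta=t+\varepsilon+\ii\varepsilon^2$ and let $\varepsilon\downarrow0$.
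\end{proof}

The proof of \eqref{eq:varf} needs a truncation, which we also use in Section \ref{Sec:limit}. From now on Hypothesis \ref{hyp:A} is in force, and constants may depend on everything except $N$, $\zeta$ and $f$. Choose $\epsilon_N\to0$, with $\epsilon_N\ge N^{-1/4}$, so slowly that for each $X_r$
\[
\epsilon_N^{-4}\,\E\big[|x_{12}|^4\mathbf 1_{|x_{12}|>\epsilon_N\sqrt N}+x_{11}^2\mathbf 1_{|x_{11}|>\epsilon_N\sqrt N}\big]\to0 .
\]
Let $\widetilde X_r$ be $X_r$ with its entries of modulus larger than $\epsilon_N$ replaced by $0$. The number of modified entries tends to $0$ in $L^2$. Write
\begin{equation}\label{eq:trunc}
\widetilde X_r=\varsigma_rX_r^\circ+\E\widetilde X_r,
\end{equation}
where the off-diagonal entries of $X_r^\circ$ have variance $1/N$. Then $\varsigma_r=1+o(1/N)$ and $\sum_{i,j}|\E(\widetilde X_r)_{ij}|\to0$. The parameters of $X^\circ_r$ converge to those of $X_r$.

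By Lata\l a's theorem \cite{Lat}, bounded fourth moments imply $\E\|X_r^\circ\|\le C$. Since the entries are $O(\epsilon_N)$, Talagrand's inequality for convex Lipschitz functions \cite{Tal} gives
\begin{equation}\label{eq:norm}
\mathrm P(\|X_r^\circ\|>C+t)\le Ce^{-t^2/(C\epsilon_N^2)},\qquad t\ge0 .
\end{equation}

In the next lemma, $a$ runs over the entries on or above the diagonal of a tuple of Hermitian matrices, and $\partial_a$ is the real differential with respect to that entry.

\begin{lemma}\label{Lem:ES}
Let $\bY$ be a tuple of Hermitian matrices with independent entries $Y_a$. Assume that $\E|Y_a|^2\le C/N$ and that, for all $k$,
\[
\E\|\bY\|^k+\sum_a\E|Y_a|^4(1+|Y_a|)^k\le C_k .
\]
Let $F$ be a $C^2$ function with values in a Euclidean space such that, at every tuple $\mathbf y$,
\[
\frac1N\sum_a\|\partial_aF\|^2+\max_a\|\partial_a^2F\|^2\le B(1+\|\mathbf y\|)^k .
\]
Then $\E\|F(\bY)-\E F(\bY)\|^2\le C'_kB$.
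\end{lemma}

\begin{proof}
Let $\bY^a$ be $\bY$ with $Y_a$ set to $0$, and $\Lambda_a^2=B(1+\|\bY^a\|)^k(1+|Y_a|)^k$. By the Efron--Stein inequality, the variance is at most $\sum_a\E\|F(\bY)-F(\bY^a)\|^2$. By Taylor's formula,
\[
\|F(\bY)-F(\bY^a)\|\le|Y_a|\,\|\partial_aF(\bY^a)\|+|Y_a|^2\Lambda_a,\qquad\|\partial_aF(\bY^a)\|\le\|\partial_aF(\bY)\|+|Y_a|\Lambda_a .
\]
Use the first bound, then the independence of $Y_a$ and $\bY^a$, then the second bound. As $\|\bY^a\|\le2\|\bY\|$, the variance is at most
\[
\frac CN\sum_a\E\|\partial_aF(\bY)\|^2+C_k''B\sum_a\E|Y_a|^4(1+|Y_a|)^k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:CLT} (1)]
We claim that, for $\zeta=t+\ii y$ with $0<y\le1$,
\begin{equation}\label{eq:varN}
\Var\cN(\zeta)\le C\log^2(2+1/y).
\end{equation}
Proposition \ref{Prop:pencil} gives this bound for $F_{y^3}(\zeta)$. By \eqref{eq:lin}, it suffices to show that $F_{y^3}(\zeta)-F_0(\zeta)$ has bounded variance. Modifying one entry changes each $F_\kappa$ by at most $\pi m$, so we may replace $\bX$ by $\widetilde\bX$.

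We have $\partial_\kappa F_\kappa=\re\Tr G_\kappa$, where $G_\kappa$ is the inverse of the matrix in the definition of $F_\kappa$. Block inversion gives $\|G_0\|\le C(1+\|\widetilde\bX\|)^C/y$. Since $G_\kappa=G_0-\ii\kappa G_\kappa G_0$ and $\kappa\|G_\kappa\|\le1$, we have $\|G_\kappa\|\le2\|G_0\|$. So Lemma \ref{Lem:ES} applies to $\Tr G_\kappa$ with $B=Cy^{-6}$. Integrating over $\kappa\in[0,y^3]$ proves \eqref{eq:varN}.

We conclude with a Littlewood--Paley decomposition, as in \cite{SW}. Since $W^{s,1}$ is the Besov space $B^s_{1,1}$, we can write $f'=\sum_{j\ge0}g_j$, where the Fourier transform of $g_j$ is supported in $[-2^{j+1},2^{j+1}]$ and $\sum_j2^{j(s-1)}\|g_j\|_1\le C\|f\|_{W^{s,1}}$. For a smooth cutoff $\chi$, the function $e^{|\xi|}\chi(\xi)$ belongs to $H^1$, so it is the Fourier transform of an integrable function. By scaling, $g_j$ is the convolution of the Poisson kernel at height $2^{-j}$ with a function $h_j$ satisfying $\|h_j\|_1\le C\|g_j\|_1$. Thus
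\[
\Tr f(P_N)=\int f'(t)\cN(t)\,dt=\sum_{j\ge0}\int h_j(t)\,\cN(t+\ii2^{-j})\,dt .
\]
By \eqref{eq:varN}, the standard deviation of this sum is at most $C\sum_j(j+1)\|g_j\|_1\le C\|f\|_{W^{s,1}}$.
\end{proof}

\section{Characterization of the limit}\label{Sec:limit}

\begin{proposition}\label{Prop:poly}
Let $p$ be a self-adjoint $^*$-polynomial and $F=\Tr p(\,\cdot\,,\bA)$. Then
\[
\E\exp\big(\ii F(\bX^\circ)-\ii\,\E F(\bX^\circ)\big)=\exp\big(-\tfrac12\varphi_N^{(2)}(p,p)\big)+o(1).
\]
\end{proposition}

Replacing the parameters of $\bX$ by those of $\bX^\circ$ changes $\varphi_N^{(2)}(p,p)$ by $o(1)$, so we use the latter. In place of permutation invariance, we use the $L^1$ bound on the Dirichlet kernel:
\begin{equation}\label{eq:tri}
\mathbf 1_{i<j}=\int_0^{2\pi}e^{\ii(j-i)t}\,D_N(t)\,dt\quad(i,j\in[N]),\qquad\|D_N\|_1\le C\log N .
\end{equation}
The entries of $\Theta_r$ have a representation of the same kind.

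\subsection{Computation of the covariance: Gaussian entries}\label{Sec:gauss}

Let $\bY$ be a centered Gaussian family, independent of $\bX^\circ$, whose entries have the same second moments:
\[
N\,\E\big[(Y_r)_{ij}(Y_r)_{kl}\big]=\delta_{il}\delta_{jk}+(\Theta_r)_{ij}\,\delta_{ik}\delta_{jl}.
\]
We use the genus expansion with twisted edges, as in \cite{Red14}. By Wick's formula, a joint cumulant of $n$ traces of monomials is a sum over connected pairings of equal Wigner letters. Each pair is \emph{straight} or \emph{twisted}, according to which of the two terms above it uses. This defines a connected ribbon graph with $n$ vertices, $n_1$ edges and $n_2$ faces. We have $n-n_1+n_2\le2$, with equality only for the sphere.

Represent each entry of $\Theta_r$ as in \eqref{eq:tri}, and absorb the phases into the adjacent deterministic matrices as diagonal unitaries. The sum over indices becomes a product of $n_2$ traces of bounded matrices. So the graph contributes $O(N^{n_2-n_1}\log^{n_1}N)$. Hence the cumulants of order $n\ge3$ tend to $0$, and for $n\le2$ only spheres contribute at leading order. For $n=1$ the spheres are the straight non-crossing pairings, so
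\begin{equation}\label{eq:first}
\E\tr\big[w(\bY,\bA)D\big]=\tr\big[\cE(w)D\big]+o(1),
\end{equation}
uniformly over deterministic $D$ of bounded norm.

For $n=2$, a sphere has $\ell\ge1$ through strings, which cut each monomial into $\ell$ arcs. The other pairs are straight and form a non-crossing pairing inside each arc. Summing over them replaces each arc $w$ by $\cE(w)$. There are two cases for the through strings.
\begin{itemize}
\item They are all straight and occur in opposite cyclic orders in the two monomials. The sum over indices is then the summand of \eqref{eq:opp}.
\item They are all twisted and occur in the same cyclic order. The sum over indices is then $N^{-\ell}\sum\prod_k(\Theta_{r_k})_{i_kj_k}(B_k)_{j_ki_{k+1}}(C_k)_{j_ki_{k+1}}$, which is the summand of \eqref{eq:par}.
\end{itemize}
The factor $1/\ell$ compensates for the choice of the marked string. This proves Proposition \ref{Prop:poly} for $\bY$, for which the term \eqref{eq:k4} is absent.

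\subsection{Computation of the covariance: general entries}

Put $\bX^t=\sqrt t\,\bX^\circ+\sqrt{1-t}\,\bY$. By \eqref{eq:norm}, it satisfies the assumptions of Lemma \ref{Lem:ES}. All estimates below are uniform in $t\in[0,1]$.

\begin{lemma}\label{Lem:diag}
For every monomial $w$, $\ \E\,N^{-1}\sum_i|w(\bX^t,\bA)_{ii}-\cE(w)_{ii}|^2\to0$.
\end{lemma}

\begin{proof}
Lemma \ref{Lem:ES} applies with $B=C$ to the vector of diagonal entries of $w$. So the sum of their variances is bounded, and we may replace them by their expectations. Replacing the entries of $\bX^t$ one at a time by those of $\bY$ changes $\E\tr[wD]$ by $O(N^{-1}\sum_a\E|X_a^t|^3)=O(N^{-1/2})$. Hence \eqref{eq:first} holds for $\bX^t$. Apply it to the bounded diagonal matrix $D$ whose entries are the complex conjugates of $\E\,w(\bX^t,\bA)_{ii}-\cE(w)_{ii}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:poly}]
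We follow the interpolation method of \cite{LP}, based on the cumulant expansion \cite{KKP}. Let $h$ be $F$ or $e^{\ii F}$. Each partial derivative of $h$ is bounded by a polynomial in $\|\bX^t\|$. Let $\kappa^r_{a,b}$ be the joint cumulant of $a$ copies of $\sqrt N(X_r^\circ)_{12}$ and $b$ copies of its conjugate. Let $\partial_{ij}$ be the derivative in the $(i,j)$ entry of the $r$-th matrix. The second order terms of $\bX^\circ$ and $\bY$ cancel, and we get
\begin{equation}\label{eq:cum}
\frac d{dt}\E h(\bX^t)=\sum_r\sum_{3\le a+b\le4}\frac{(a+b)\,t^{\frac{a+b}2-1}\,\kappa^r_{a,b}}{2\,a!\,b!\,N^{\frac{a+b}2}}\sum_{i<j}\E\,\partial_{ij}^a\partial_{ji}^bh(\bX^t)+O(\epsilon_N).
\end{equation}
The remainder is controlled by $N^2\E|(X^\circ_r)_{12}|^5+N\E|(X^\circ_r)_{11}|^3\le C\epsilon_N$.

Apart from the factor $e^{\ii F}$, the derivative $\partial_{ij}^a\partial_{ji}^bh$ is a fixed linear combination of products of entries $w_{ii},w_{jj},w_{ij},w_{ji}$ of monomials. We sum such a product over $i<j$. Up to a power of $1+\|\bX^t\|$, the sum is $O(N)$ if there are at least two off-diagonal factors, by the Cauchy--Schwarz inequality. If there is exactly one, the sum has the form $\sum_{i<j}\alpha_iw_{ij}\alpha'_j$, possibly with $w$ transposed, and it is $O(N\log N)$ by \eqref{eq:tri}. Both kinds are negligible in \eqref{eq:cum}.

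A product with only diagonal factors can arise only if each copy of $F$ receives $\partial_{ij}$ as often as $\partial_{ji}$. So only $a=b=2$ remains, with $\kappa^r_{2,2}=k_{4,r}$. For $h=e^{\ii F}$ the relevant terms are
\[
\big[\ii\,\partial_{ij}^2\partial_{ji}^2F-2(\partial_{ij}\partial_{ji}F)^2\big]e^{\ii F}.
\]
They are symmetric in $i$ and $j$, so we may sum over all pairs $(i,j)$, with coefficient $tk_{4,r}/(4N^2)$. Each diagonal product then gives an expression $\tr(w_1\circ w_1')\tr(w_2\circ w_2')$. By Lemma \ref{Lem:diag}, we may replace each monomial in it by its image under $\cE$, with an error $o(1)$ in $L^1$.

Moreover $\partial_{ij}\partial_{ji}F=\sum(w_1)_{jj}(w_2)_{ii}$, where the sum is over the cyclic readings $x_rw_1x_rw_2$ that define $\cC_{rr}$. Let $k_N$ be the term \eqref{eq:k4} of $\varphi^{(2)}_N(p,p)$. We have shown that, for a bounded deterministic sequence $b_N$,
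\[
\frac d{dt}\E F(\bX^t)=tb_N+o(1),\qquad\frac d{dt}\E e^{\ii F(\bX^t)}=t(\ii b_N-k_N)\,\E e^{\ii F(\bX^t)}+o(1).
\]
So $\psi(t)=\E\exp(\ii F(\bX^t)-\ii\,\E F(\bX^t))$ satisfies $\psi'=-tk_N\psi+o(1)$. Therefore $\psi(1)=e^{-k_N/2}\psi(0)+o(1)$, and $\psi(0)$ was computed in Section \ref{Sec:gauss}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:CLT} (2)}

By \eqref{eq:trunc} and \eqref{eq:norm}, with probability tending to one, $\|\bX\|\le C$ and $X_r-X_r^\circ$ has trace norm $o(1)$. So $\Tr p(\bX,\bA)-\Tr p(\bX^\circ,\bA)\to0$ in probability. If all moments are finite this also holds in $L^1$, since $\mathrm P(\bX\ne\widetilde\bX)$ then decays faster than any power of $N$. By Proposition \ref{Prop:poly} and the Cram\'er--Wold device, the variables $\Tr p(\bX,\bA)-\E\Tr p(\bX^\circ,\bA)$ converge jointly to a centered Gaussian process with covariance $\varphi^{(2)}$.

Given $P$, choose a smooth function $\chi$ supported inside a compact interval $I$, and equal to $1$ on the spectrum of $P_N$ with probability tending to one. Put
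\[
Z'_N(f,P)=\Tr(\chi f)(P_N)-\E\Tr(\chi f)(P_N).
\]
By \eqref{eq:varf}, $\|Z_N'(f,P)\|_2\le C\|f\|_{W^{s,1}(I)}$. For polynomial $f$, the variables $Z'_N(f,P)$ have the above Gaussian limit after a shift by constants. These constants tend to $0$, because the variables are centered and bounded in $L^2$.

Polynomials are dense in $W^{s,1}(I)$. So the uniform bound extends the joint convergence to all admissible $f$, and the limit is the continuous linear extension of the Gaussian process. Finally, $\Tr f(P_N)=\Tr(\chi f)(P_N)$ with probability tending to one, and the medians of a sequence converging to a centered Gaussian law tend to $0$. If $f\in W^{s,1}(\R)$, then \eqref{eq:varf} gives uniform integrability, so the mean and the median differ by $o(1)$. \qed

\section{Optimality of the assumptions}\label{Sec:sharp}

\begin{proof}[Proof of Theorem \ref{Th:sharp}]
(1) We have $\Tr X^2=\frac2N\sum_{i<j}|x_{ij}|^2+\frac1N\sum_ix_{ii}^2$. Let $\psi$ be the characteristic function of $|x_{12}|^2$. Tightness gives $|\psi(2t/N)|^{N(N-1)}\ge1/2$ for some $t>0$ and all $N$. Hence $N^2(1-|\psi(2t/N)|^2)$ is bounded. By Fatou's lemma, the difference of two independent copies of $|x_{12}|^2$ has finite variance, so $\E|x_{12}|^4<\infty$. The same argument applies to $\Tr X=N^{-1/2}\sum_ix_{ii}$.

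(2) Let $P_N'$ be an independent copy of $P_N$. The space $\mathcal B$ embeds in $C_b(\R)$. So $T_Nf=\Tr f(P_N)-\Tr f(P_N')$ defines a continuous linear map from $\mathcal B$ to the space of random variables with convergence in probability. If $(T_Nf)$ were tight for every $f$, the Banach--Steinhaus theorem would make $(T_N)$ equicontinuous. It is therefore enough to find $f_N\to0$ in $\mathcal B$ such that $T_Nf_N$ does not tend to $0$ in probability.

For $W^{1,1}$, take $P_N=X$. Let $\sqrt{\log N}f_N$ be piecewise linear, equal to $1$ on $[0,3]$ and to $0$ outside $[-\delta_N,4]$. Here $\delta_N$ is so small that $[-\delta_N,0]$ contains no eigenvalue with probability tending to one. Then $f_N\to0$ in $W^{1,1}$. But the number of positive eigenvalues, centered and divided by $\sqrt{\log N}$, has a nondegenerate Gaussian limit \cite{Gus}.

For $H^s$, take $P_N=A_1+A_2XA_2^*$, with $A_1=\diag(j/N)_{j\in[N]}$ and $A_2=N^{-1/2}\mathbf 1e_1^*$. The eigenvalues are the roots of
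\[
N^{-3/2}x_{11}\sum_k(\lambda-k/N)^{-1}=1 .
\]
For $\lambda=j/N+N^{-3/2}u$ with $u$ bounded, this equation reads $x_{11}/u=1+O(|x_{11}|N^{-1/2}\log N)$. So $\lambda_j=j/N+N^{-3/2}(x_{11}+o(1))$, uniformly in $j$ and for bounded $x_{11}$. Let $g\ne0$ be smooth and compactly supported, and put
\[
f_N(t)=\frac1N\sum_{j=1}^Ng\big(N^{3/2}(t-j/N)\big).
\]
Then $\Tr f_N(P_N)-g(x_{11})\to0$ in probability, and $g(x_{11})$ is not constant. By interpolation between $L^2$ and $H^1$, $\|f_N\|_{H^s}^2\le CN^{3s-5/2}$, which tends to $0$ for $s<5/6$.
\end{proof}

\end{document}
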